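\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\renewcommand{\div}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\PN}{\mathcal P_N}
\newcommand{\cL}{\mathcal L}

\title{Global Solutions and Vanishing of Vacuum for the Spherically Symmetric Degenerate Compressible Navier--Stokes Equations beyond the Energy-Critical Exponent}
\author{Claude}
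\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider large spherically symmetric solutions of the barotropic Navier--Stokes equations with pressure $\rho^\gamma$ and viscosities $\rho^\alpha$, $(\alpha-1)\rho^\alpha$, in the whole space or in a ball. In three dimensions the known density bounds stop at the energy-critical exponent $\gamma=6\alpha-3$, up to a margin that shrinks as the data grow. For every $\alpha>2/3$ we pass this exponent by an amount $\delta(\alpha)>0$ independent of the data. We obtain global weak solutions with uniformly bounded density whose vacuum disappears in finite time, and global classical solutions when $\alpha\le1$. In two dimensions the result on weak solutions holds for all $\alpha>1/2$ and $\gamma>1$. The proof combines weak entropies of the Euler system, evaluated at both the velocity and the effective velocity, with a Morawetz estimate whose constant does not depend on the size of the solution.
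\end{abstract}

\section{Introduction and main results}
We study the system
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\div(\rho\bu)=0,\\
(\rho\bu)_t+\div(\rho\bu\otimes\bu)+\na P=\div(\mu\,\mathbb D\bu)+\na(\lambda\div\bu),
\end{cases}
\end{equation}
in dimension $N=2,3$. Here $\mathbb D\bu$ is the symmetric gradient and
\begin{equation}\label{law}
P=\rho^\ga,\quad \mu=\rho^\alpha,\quad \lambda=\rho\mu'-\mu,\qquad \ga>1,\quad \alpha>\tfrac{N-1}N .
\end{equation}
The last inequality is exactly the condition for the viscous stress to be coercive. The data $(\rho,\rho\bu)|_{t=0}=(\rho_0,\mathbf m_0)$ and the solutions are spherically symmetric: $\rho=\rho(r,t)$ and $\bu=u(r,t)x/r$, with $r=|x|$. Two domains are treated together.

(1) $\Omega=\R^N$, with $(\rho,\bu)\to(1,0)$ at infinity. We then put $\rho_*=1$.

(2) $\Omega=B_{R_0}$, with $\rho\bu=0$ on $\p\Omega$. We then let $\rho_*$ be the mean of $\rho_0$.

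The relation between $\lambda$ and $\mu$ yields the entropy of Bresch and Desjardins \cite{BD}. Together with the compactness theory of Mellet and Vasseur \cite{MV}, it led to global weak solutions, first under spherical symmetry \cite{GJX} and then in general \cite{LX,VY,BVY}. These constructions do not bound the density.

For radial flows containing the center, such bounds are recent. Huang, Meng and Zhang \cite{HMZ} obtained classical solutions and vanishing of vacuum in a ball for certain $(\alpha,\ga)$. For $N=3$, Chen, Zhang and Zhu \cite{CZZ} treated $\alpha=1$, $\ga<3$, and Lei \cite{Lei} treated $0.67661<\alpha<1$, $\ga<6\alpha-3$. Our starting point is the work of Lei and Liang \cite{LL}. They constructed weak solutions with bounded density and proved that vacuum vanishes in finite time, assuming
\begin{equation}\label{old}
\ga>\tfrac{\alpha+1}2-\tfrac1N\qquad\text{and, if }N=3,\qquad |\alpha-7|<2\sqrt{10},\quad \ga\le6\alpha-3+\eta_0 .
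\end{equation}
Their margin $\eta_0$ depends on the data and degenerates for large data. They also have a classical counterpart for $\alpha\le1$.

The range of $\alpha$ for regular solutions in three dimensions has since been enlarged. Huang and Meng \cite{HM} covered $2/3<\alpha\le1$, $\ga\le6\alpha-3$ in a ball; see also \cite{Th}. Fan, Huang and Lei \cite{FHL}, following Huang and Li \cite{HL}, covered $\alpha>2$, $2\alpha-1\le\ga\le6\alpha-3$ with far-field vacuum.

The exponent $6\alpha-3$ comes from scaling. Put $\theta=(\ga-1)/2$ and $n=\theta+1-\alpha$. The map
\[
(\rho,\bu)\mapsto(\ell\rho,\ell^\theta\bu)(\ell^nx,\ell^{n+\theta}t)
\]
preserves \eqref{ns}. For $N=3$ it multiplies the energy and the BD entropy by $\ell^{(6\alpha-3-\ga)/2}$, so both are supercritical when $\ga>6\alpha-3$. Our main purpose is to enter this regime with data of arbitrary size.

We need some notation. Let $\kappa_p=\alpha-1+1/p$. For $a>(N-1)/N$, let $\PN(a)\in(2,\infty]$ be the supremum of those $p\ge2$ for which the quadratic form
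\begin{equation}\label{form}
(p-1)a\,y_1^2+p(N-1)(a-1)\,y_1y_2+(N-1)\big(1+(N-1)(a-1)\big)y_2^2
\end{equation}
is positive definite. This is the function of \cite[Definition 1.1]{LL}. On $(\frac{N-1}N,1)$ it increases continuously from $2$ to $\infty$ and exceeds $a/(1-a)$. Moreover $\mathcal P_3(a)>3$ if and only if $|a-7|<2\sqrt{10}$.

For weak solutions we assume that, for some $s>N$ with $\kappa_s>0$,
\begin{equation}\label{data}
\begin{gathered}
0\le\rho_0\in L^\infty,\quad\rho_0\not\equiv0,\quad\rho_0-1\in L^2,\quad\na\rho_0^{\kappa_2}\in L^2,\quad\na\rho_0^{\kappa_s}\in L^s,\\
\mathbf m_0=0\text{ on }\{\rho_0=0\},\qquad\rho_0^{-1}|\mathbf m_0|^2+\rho_0^{1-s}|\mathbf m_0|^s\in L^1(\{\rho_0>0\}).
\end{gathered}
\end{equation}
The data admitted in \cite{LL} satisfy \eqref{data}.

\begin{definition}\label{def}
A pair $(\rho,\bu)$ is a global weak solution if $\rho\ge0$ is continuous on $(\overline\Omega\setminus\{0\})\times[0,\infty)$, if for every $T$
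\[
\rho-1\in L^\infty(0,T;L^2\cap L^\infty),\quad \sqrt\rho\,\bu,\ \na\rho^{\alpha-\frac12}\in L^\infty(0,T;L^2),\quad\na\rho^{\frac{\ga+\alpha-1}2}\in L^2(0,T;L^2),
\]
and if \eqref{ns} and the initial conditions hold in distributions, with
\[
\rho^\alpha\na\bu:=\na\big(\rho^{\alpha-\frac12}\sqrt\rho\,\bu\big)-\tfrac{2\alpha}{2\alpha-1}\na\rho^{\alpha-\frac12}\otimes\sqrt\rho\,\bu .
\]
In the ball, test functions for the continuity equation need not vanish on $\p\Omega$.
\end{definition}

We begin with existence.

\begin{theorem}\label{th1}
For every $\alpha>2/3$ there is $\delta(\alpha)>0$, depending on $\alpha$ alone, with the following property. Assume one of
\begin{equation}\label{range}
\begin{aligned}
&N=2,&&\alpha>\tfrac12,&&\ga>1;\\
&N=3,&&\tfrac23<\alpha<7+2\sqrt{10},&&1<\ga<6\alpha-3+\delta(\alpha);\\
&N=3,&&\alpha\ge7+2\sqrt{10},&&\alpha\le\ga<6\alpha-3+\delta(\alpha).
\end{aligned}
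\end{equation}
Then for all spherically symmetric data satisfying \eqref{data} there is a global spherically symmetric weak solution with $\sup_{t\ge0}\|\rho(t)\|_{L^\infty}<\infty$. If $\PN(\alpha)>N$, which is the case considered in \cite{LL}, the density is continuous at the center as well.
\end{theorem}

The vacuum of these solutions has a finite lifetime.

\begin{theorem}\label{th2}
The solution of Theorem \ref{th1} satisfies $\|\rho(t)-\rho_*\|_{L^\infty}\to0$ as $t\to\infty$. In particular, there is $T_0<\infty$ such that $\rho\ge\rho_*/2$ for $t\ge T_0$.
\end{theorem}

For positive smooth data we obtain global regularity.

\begin{theorem}\label{th3}
Let $N=3$, $2/3<\alpha\le1$ and $1<\ga<6\alpha-3+\delta(\alpha)$. Let $(\rho_0-1,\bu_0)\in H^3$ be spherically symmetric with $\inf\rho_0>0$. In the ball, assume that $\bu_0$ and the value of $\bu_t|_{t=0}$ given by \eqref{ns} vanish on $\p\Omega$. Then there is a unique global classical solution with $(\rho-1,\bu)\in C([0,\infty);H^3)$. Its density is bounded above and away from zero on $\Omega\times[0,\infty)$, and $\|\rho(t)-\rho_*\|_{L^\infty}\to0$.
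\end{theorem}

\begin{remark}
Compared with \eqref{old}, the margin above $6\alpha-3$ no longer depends on the data, the condition $\ga>\frac{\alpha+1}2-\frac1N$ is removed for all $\alpha$ treated in \cite{LL}, and every $\alpha>2/3$ is reached. For $N=2$ nothing is assumed beyond \eqref{law}. To our knowledge, Theorem \ref{th3} is the first regularity result for this system that holds for all radial data at a fixed supercritical $\ga$. For $\mu=\rho$ it covers an interval of exponents $\ga>3$.
\end{remark}

\begin{remark}
We do not reach all $\ga>1$ in three dimensions. The number $\delta(\alpha)$ comes from a compactness argument and is not explicit; for particular data it may be smaller than $\eta_0$. For larger $\ga$ we prove only that a moment of order $p>2$ stays bounded as long as the solution is smooth (Corollary \ref{cor}), which rules out concentration of energy. The case $N=3$, $\alpha\ge7+2\sqrt{10}$, $\ga<\alpha$ is also left open.
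\end{remark}

Let us describe the proof. The works \cite{LL,HM,FHL} estimate moments of $u$ and of the effective velocity $w=u+\mu_r/\rho$, and absorb the pressure into the viscous dissipation. This is where $\ga\le6\alpha-3$ is needed. We replace $|u|^p$ by a weak entropy of Lions, Perthame and Tadmor \cite{LPT}. A single such entropy need not be dissipated by the physical viscosity (see \cite{CP}). We show that the sum of its values at $u$ and at $w$ is dissipated, up to a geometric source of size
\[
(p-2)S,\qquad S\approx\iint\frac{P\,(|u|+\rho^\theta)^{p-1}}r\,dx\,dt .
\]
The main step bounds $S$ by the entropy, its dissipation and a subsonic Morawetz term, with a constant independent of the data. We can then fix $p>2$ once and for all. The resulting moment is subcritical for $\ga<1+(6\alpha-4)/(3-p)$.

Several ingredients are borrowed. Odd entropies were used for higher integrability in \cite{LPT,LW,CP}, and the sign of their geometric source was exploited by Chen and Wang \cite{CW}. Gaining one power of $u$ from a radial weight and passing it to $w$ also appears in \cite{FHL}. Lemma \ref{inter} uses an interaction functional of Bony--Tartar type, and Lemma \ref{cover} is the covering argument behind Carleson's embedding theorem.

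Section 2 collects the tools, and Section 3 contains the approximation and the entropy estimates. The Morawetz estimate is proved in Section 4. Sections 5 and 6 bound the density from above and from below. The theorems are proved in Section 7.

\section{Preliminaries}
We first recall the local theory away from vacuum.

\begin{lemma}\label{local}
Let $\mu\in C^\infty(0,\infty)$ be positive, with $\rho\mu'/\mu>(N-1)/N$ and $\lambda=\rho\mu'-\mu$. For $N=2,3$ and data as in Theorem \ref{th3}, there is a unique maximal classical solution with positive density, with $(\rho-1,\bu)\in C([0,T^*);H^3)$ and $\bu\in L^2_{\rm loc}([0,T^*);H^4)$. It is spherically symmetric. If $T^*<\infty$ and $N<q\le4$, then $\|(\rho,\rho^{-1})\|_{L^\infty}+\|(\bu,\na\rho)\|_{L^2\cap L^q}$ is unbounded on $[0,T^*)$.
\end{lemma}

For local existence see \cite{Nash,Tani} and \cite[Lemma 2.1]{HM}. The last assertion is the usual higher-order estimate (see \cite{Lei} and \cite[Section 8]{LL}), in which the particular form of $\mu$ plays no role. Indeed $\na\div\bu=\Delta\bu$, so
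\[
|\bu_t-\mu'(\rho)\Delta\bu|\le C(|\bu|+|\na\rho|)|\na\bu|+C|\na\rho|,
\]
with a H\"older continuous coefficient. Parabolic $L^q$ theory gives $\na\bu\in L^1_tL^\infty_x$, and energy estimates then propagate $H^3$.

We use the following version of the div--curl lemma.

\begin{lemma}[\cite{CDM}]\label{dc}
Let $U_j\rightharpoonup U$ and $V_j\rightharpoonup V$ in $L^2$ on a bounded Lipschitz domain. Suppose that $\div U_j$ and $\operatorname{curl}V_j$ are precompact in the dual of $W_0^{1,\infty}$, and that $U_j\cdot V_j$ is equi-integrable. Then $U_j\cdot V_j\rightharpoonup U\cdot V$ in $L^1$.
\end{lemma}

The next lemma is a De Giorgi iteration confined to a band of densities.

\begin{lemma}\label{dg}
Let $\rho>0$ be a classical solution of $\rho_t+\div(\rho\mathbf w)=\Delta\mu(\rho)$ on $\Omega\times[t_0,T]$, with zero total flux through $\p\Omega$. Let $q>N$, $A\ge2$, $d\ne0$, $z=(\rho-\rho_1)/d$ and $\mathcal B=\{0<z<1\}$. Assume that at all times $z\le A$ and $|\{z>0\}|\le V\le(1-A^{-1})|\Omega|$, with $V<\infty$. Assume also that $\rho\le A|d|$ and $\mu'\ge\nu>0$ on $\mathcal B$. There are $\epsilon_*,C_*>0$, depending only on $N,q,A$, such that if
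\[
\nu^{-1}V^{\frac1N-\frac1q}\sup_t\|\mathbf w\|_{L^q(\mathcal B)}\le\epsilon_*,
\]
then $z\le3/4$ for $t\ge t_0+C_*V^{2/N}/\nu$. If also $z(t_0)\le0$, then $z\le3/4$ on all of $[t_0,T]$.
\end{lemma}
\begin{proof}
Put $b_j=\frac34(1-2^{-j})$, $t_{j+1}=t_j+2^{-j-1}C_*V^{2/N}/\nu$, $V_j=\sup_{t\ge t_j}|\{z>b_j\}|$ and $v_j=(\min\{z,1\}-b_j)_+$. Let $\Theta_j$ vanish below $b_j$, with $\Theta_j''=\one_{(b_j,1)}$. Then $\frac12v_j^2\le\Theta_j(z)\le Cv_j^2$. For $y_j=\int\Theta_j(z)\,dx$ and $t\ge t_j$, the equation gives
\[
y_j'+\tfrac\nu2\|\na v_j\|_{L^2}^2\le C\nu^{-1}\|\mathbf w\|_{L^q(\mathcal B)}^2V_j^{1-2/q}.
\]
The Sobolev--Poincar\'e inequality gives $y_j\le CV_j^{2/N}\|\na v_j\|_{L^2}^2$. Integrate from $t_j$, using $y_j(t_j)\le CV_j$ and $e^{-x}\le1/x$. For $U_j=V_j/V\le1$ we find
\[
U_{j+1}\le C8^j(C_*^{-1}+\epsilon_*^2)\,U_j^{1+2/N-2/q}.
\]
Hence $U_j\to0$ if $C_*^{-1}+\epsilon_*^2$ is small. If $z(t_0)\le0$, take $t_j=t_0$ instead and use $y_j(t_0)=0$.
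\end{proof}

Finally we recall the weak entropies of \cite{LPT}. Set
\[
\si=\frac{\sqrt\ga}\theta\rho^\theta,\qquad\La=|u|+\si,\qquad\text{so that}\quad P=\frac{\theta^2}\ga\rho\si^2,\quad P_r=\theta\rho\si\si_r .
\]
Let $\langle\cdot\rangle$ be the average over $z\in(-1,1)$ with weight $(1-z^2)^{(1-\theta)/(2\theta)}$. The exponent exceeds $-1/2$, so every interval $I$ satisfies
\begin{equation}\label{half}
\langle\one_I\rangle\le C|I|^{1/2}.
\end{equation}
For a function $\psi(\xi)$ define
\[
h(\si,u)=\langle\psi(u+\si z)\rangle,\quad g=\theta\rho\si\langle z\psi(u+\si z)\rangle,\quad\eta=\rho h,\quad\Phi=\rho uh+g,\quad G=g-ug_u .
\]
Differentiation and an integration by parts in $z$ give
\begin{equation}\label{pair}
g_u=\theta\rho\si h_\si,\qquad g_\si=\theta\rho\si h_u .
\end{equation}
For $\psi=\xi$ we have $(\eta,\Phi,G)=(\rho u,\rho u^2+P,P)$. For $\psi=\xi^2$ we have $G=0$. For $\psi=\xi|\xi|$, the function $G$ equals
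\[
G_0=2\theta\rho\si\big\langle z(\si^2z^2-u^2)\one_{\si z>|u|}\big\rangle\ge0,
\]
which is positive exactly when $|u|<\si$. We call such states subsonic.

\begin{lemma}\label{power}
Let $2\le p\le4$. For $\psi=|\xi|^p$ we have $c\La^{p-2}\le h_{uu}\le C\La^{p-2}$ and
\[
|h_{u\si}|+\Big|h_{uu}-(p-1)\frac{h_u}u\Big|\le C(p-2)(\si\La)^{\frac{p-2}2},\qquad|G|\le C(p-2)P\La^{p-1}.
\]
For $\psi=\xi|\xi|^{p-1}$ we have $|G-\La^{p-2}G_0|\le C(p-2)P\La^{p-1}$.
\end{lemma}
\begin{proof}
By homogeneity let $\La=1$. The bounds on $h_{uu}$ are immediate. If $\si\le1/4$, then $|u+\si z|\ge1/2$ and $G_0=0$. The functions $h_{u\si}$, $h_{uu}-(p-1)h_u/u$ and $G/(\rho\si)$ are then smooth in $(p,\si)$, and they vanish for $p=2$ and for $\si=0$. So they are $O((p-2)\si)$, and $\si\le\si^{(p-2)/2}$.

If $\si\ge1/4$, compare with $p=2$. Use $||\xi|^{p-2}-1|\le(p-2)|\log|\xi||$ for $|\xi|\le1$, and $h_u/u=\int_0^1h_{uu}(\si,tu)\,dt$. The logarithms have bounded averages by \eqref{half}.
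\end{proof}

\section{Approximate system and basic a priori estimates}
If $\alpha\le1$, we keep $\mu=\rho^\alpha$ and put $\beta=\alpha$. If $\alpha>1$, choose $\beta\in(\frac{N-1}N,1)$ with $\PN(\beta)=\PN(\alpha)$. For $0<\ep<1$ we then take a smooth $\mu$ such that
\[
a:=\rho\mu'/\mu\in[\beta,\alpha],\qquad\mu=\rho^\alpha\ \text{ for }\rho\ge\ep,\qquad a=\beta\ \text{ for }\rho\le\ep/2,
\]
and set $\lambda=(a-1)\mu$. In both cases $\mu\ge\rho^\alpha$. The form \eqref{form} is affine in $a$, so it is positive definite uniformly in $a\in[\beta,\alpha]$ whenever $2\le p<\PN(\alpha)$.

The data are regularized as in \cite[Section 9]{LL}. Since $\{\rho_0<1/2\}$ has finite measure, we have $\rho_0^{\kappa_s}-1\in H^1\cap W^{1,s}$ and $\rho_0^{1/s-1}\mathbf m_0\in L^2\cap L^s$. Approximate these two functions in these spaces. This gives smooth radial data with $\rho_{0,\ep}\ge\ep$, and with $\na\rho_{0,\ep}$ and $\bu_{0,\ep}$ compactly supported in $\Omega$. They satisfy \eqref{data} uniformly, $\rho_{0,\ep}\to\rho_0$ uniformly, and $\rho_{0,\ep}\bu_{0,\ep}\to\mathbf m_0$ in $L^2$. For Theorem \ref{th3} no approximation is made.

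In Sections 3--6, $(\rho,\bu)$ is the solution of Lemma \ref{local} on $[0,T]$, with $T<T^*$. Unless indicated otherwise, $\int$ and $\iint$ refer to $dx$ on $\Omega$ and to $dx\,dt$ on $\Omega\times(0,T)$. Fix a compact interval $\Gamma\subset(1,\infty)$ containing $\ga$. It is essential to distinguish two kinds of constants.
\begin{itemize}
\item $C,c$ are independent of the data and of $\Omega$. They depend on $N,\alpha,\Gamma$, and are uniform for $p$ in compact subsets of $[2,\PN(\alpha))$.
\item $C_0,c_0$ may also depend on the data, $\Omega$, $\ga$ and $p$.
\end{itemize}
Neither kind depends on $\ep$ or $T$.

Let $D_t=\p_t+u\p_r$, $\tau_1=\mu u_r+\lambda\div\bu$, $\tau_2=\mu u/r+\lambda\div\bu$ and $w=u+\mu_r/\rho$. Then
\begin{gather}
\rho D_tu+P_r=\p_r\tau_1+\tfrac{N-1}r(\tau_1-\tau_2),\qquad D_t\si=-\theta\si\div\bu,\label{mom}\\
D_tw=-P_r/\rho=k(u-w),\qquad k=P'/\mu'\le C\rho^{\ga-\alpha}.\label{weq}
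\end{gather}
The continuity equation has the form required in Lemma \ref{dg}, with $\mathbf w=wx/r$. We also have
\begin{equation}\label{grad}
(w-u)P_r=a\mu\si_r^2,\qquad|\na\rho^{\kappa_p}|^p\le C\rho|w-u|^p .
\end{equation}
By \eqref{pair} and \eqref{mom}, every weak entropy satisfies
\begin{equation}\label{bal}
\eta_t+r^{1-N}\p_r\big(r^{N-1}(\Phi-\tau_1h_u)\big)=\tfrac{N-1}r\,(G-\tau_2h_u)-\tau_1\p_r(h_u).
\end{equation}

\begin{lemma}\label{basic}
Let $D(t)=\int\mu(|\na\bu|^2+\si_r^2)$ and $E(\rho)=\rho^\ga-\rho_*^\ga-\ga\rho_*^{\ga-1}(\rho-\rho_*)$. Then
\begin{equation}\label{energy}
\sup_t\int\big(\rho u^2+\rho w^2+E(\rho)\big)+\int_0^TD\,dt\le C_0 .
\end{equation}
There are $L\ge4$ and, if $\Omega=\R^N$, a radius $R_0$, both independent of $\ep$ and $T$, with the following properties. We have $\si\le L/4$ for $r\ge R_0$, the inequality $\si\ge L/4$ implies $\rho\ge2+2\rho_*$, and
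\begin{equation}\label{low}
\int_0^T\Big(\int_{B_{R_0}}\one_{\La\ge L/2}\,r^{-15/8}+\int_{\Omega\setminus B_{R_0}}u^4\Big)dt\le C_0 .
\end{equation}
If $N=2$, then $\rho\le C_0(b)r^{-b}$ on $B_{R_0}$ for every $b>0$.
\end{lemma}
\begin{proof}
Testing \eqref{mom} with $u$ and \eqref{weq} with $\rho w$ gives the energy and BD estimates \eqref{energy}. Together with \eqref{grad}, they bound $\rho^{\kappa_2}-\rho_*^{\kappa_2}$ in $H^1$. The radial Sobolev inequalities then give the pointwise bounds, and also $1/2\le\rho\le3/2$ for $r\ge R_0$ when $\Omega=\R^N$ (compare \cite[Section 3]{LL}). Hence $\sup_{r\ge R_0}u^2\le C_0D$, which bounds the second term of \eqref{low}.

The set $\{c_0\le\rho\le C_0\}\cap B_{2R_0}$ has measure at least $c_0$; in the ball this follows from \eqref{energy} and conservation of mass. Take a Lipschitz function $f$ equal to $0$ on $[c_0,C_0]$ and to $1$ outside $[c_0/2,2C_0]$. The H\"older and Sobolev--Poincar\'e inequalities give $\int_{B_{R_0}}f(\rho)^2r^{-15/8}\le C_0D$. If $L$ is large, then on $\{\La\ge L/2,\ f(\rho)\ne1\}\cap B_{R_0}$ we have $|u|\ge1$ and $r^{-15/8}\le C_0\mu u^2/r^2$. This proves \eqref{low}.
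\end{proof}

For $p>2$ we shall estimate the following finite quantities:
\begin{gather*}
X=\sup_t\int\rho\big(\La^p\one_{\La\ge L}+|w|^p\big)+\iint\La^{p-2}\mu(|\na\bu|^2+\si_r^2),\\
S=\iint_{\La\ge L}\frac{P\La^{p-1}}r,\qquad Z=\iint_{\La\ge L}\frac{G_0\La^{p-2}}r .
\end{gather*}
By \eqref{low} we have $\iint\one_{\La\ge L}r^{-1}\le C_0$. So any bounded range of $\La$ contributes at most $C_0$ to $S$. In particular,
\begin{equation}\label{cut}
L^{p-1}\iint_{\La\ge L}P/r\le(p-2)S+C_0 .
\end{equation}
Fix a smooth even function $\chi$, nondecreasing in $|\xi|$, equal to $0$ for $|\xi|\le1$ and to $1$ for $|\xi|\ge2$.

\begin{lemma}\label{two}
If $2<p\le\min\{4,s\}$ and $p<\PN(\alpha)$, then
\[
X\le C_0+C(p-2)\Big(S+\iint\si^{p-2}\mu|\na\bu|^2\Big).
\]
\end{lemma}
\begin{proof}
Take $\psi=\chi(\xi/L)|\xi|^p$. For a function $f(\si,u)$, let $\widetilde f$ be the mean of $f(\si,\cdot)$ between $u$ and $w$. By \eqref{mom}--\eqref{grad},
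\[
\rho D_th(\si,w)=-\theta\rho\si h_\si(\si,u)\div\bu-h_u(\si,u)P_r-a\mu\si_r\big(\widetilde{h_{u\si}}\div\bu+\widetilde{h_{uu}}\si_r\big).
\]
The first two terms equal $-\p_rg-\frac{N-1}rug_u$, evaluated at $(\si,u)$. We add \eqref{bal} and integrate. There are no boundary terms, because $u=0$ and $\La<L$ on $\p\Omega$. Thus
\begin{gather*}
\frac d{dt}\int\rho\big(h(\si,u)+h(\si,w)\big)+\int\mathcal D_\psi=2(N-1)\int\frac Gr,\\
\mathcal D_\psi=\tau_1(h_{uu}u_r+h_{u\si}\si_r)+\tfrac{N-1}r\tau_2h_u+a\mu\big(\widetilde{h_{uu}}\si_r^2+\widetilde{h_{u\si}}\si_r\div\bu\big).
\end{gather*}
Both $\mathcal D_\psi$ and $G$ are linear in $\psi$. Write $\psi=|\xi|^p-\psi_0$.

The function $\psi_0$ is even and $|\psi_0''|\le CL^{p-2}$, so $\int|\mathcal D_{\psi_0}|\le C_0D$. Its source $G$ vanishes unless $|u|\le\si+2L$. Moreover
\[
|\langle z\psi_0\rangle|\le CL^{p-1}\si,\qquad|\langle z\psi_0'\rangle|\le CL^{p-1}\min\{1,\si/L\}.
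\]
So this source is at most $CL^{p-1}P$ in absolute value.

For the power $|\xi|^p$, first replace $h_u$ by $uh_{uu}/(p-1)$. The terms without $\si_r$ become $\mu h_{uu}/(p-1)$ times the form \eqref{form} at $(u_r,u/r)$. This is at least $c\La^{p-2}\mu|\na\bu|^2$. At least a third of the segment from $u$ to $w$ consists of points of modulus at least $|u|/2$. Hence Lemma \ref{power} and Jensen's inequality give
\[
\widetilde{h_{uu}}\ge c\La^{p-2},\qquad|\widetilde{h_{u\si}}|\le C(p-2)\si^{\frac{p-2}2}\big(\widetilde{h_{uu}}\big)^{1/2}.
\]
Applying Lemma \ref{power} and Young's inequality to the remaining terms, we get
\[
\mathcal D_{|\xi|^p}\ge c\La^{p-2}\mu(|\na\bu|^2+\si_r^2)-C(p-2)\si^{p-2}\mu|\na\bu|^2 .
\]

The source of $\psi$ vanishes for $\La<L$. By Lemma \ref{power} and \eqref{cut}, it contributes at most $C(p-2)S+C_0$. Finally $h\ge0$, and $h\ge c\La^p$ for $\La\ge4L$. The parts of $X$ with $\La\le4L$ or $|w|\le4L$ are bounded by \eqref{energy}.
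\end{proof}

\begin{lemma}\label{odd}
Let $p>2$. Let $\phi(r)$ satisfy $0\le r\phi'\le\phi\le1$, and put $H_\phi=\iint\phi\mu\si^pr^{-2}\one_{\si\ge L/2}$. Then
\begin{equation}\label{flux}
\iint\phi'\rho|u|^{p+1}\one_{|u|\ge4L}\le C(X+S+H_\phi).
\end{equation}
If $N=3$ and $p\le4$, then
\begin{equation}\label{sub}
H_1\le CX,\qquad Z\le C_0+CX+C(p-2)S .
\end{equation}
\end{lemma}
\begin{proof}
Take $\psi=\chi(\xi/L)\xi|\xi|^{p-1}$. For $i\le2$, the derivatives of $h$ of order $i$ are bounded by $C\La^{p-i}\one_{\La\ge L}$. Multiplying \eqref{bal} by $\phi$ and using Young's inequality, we obtain
\[
\iint\Big(\phi'\Phi+\tfrac{N-1}r\phi G\Big)\le C(X+H_\phi).
\]
Since $\psi$ is odd and nondecreasing, pairing $z$ with $-z$ shows that $g\ge0$ and $uh\ge c|u|^{p+1}\one_{|u|\ge4L}$. Also $|G|\le CP\La^{p-1}\one_{\La\ge L}$. This gives \eqref{flux}.

For $N=3$, apply Hardy's inequality to $(\si^n-(L/4)^n)_+$ with $2n=p+\alpha/\theta$. This gives $H_1\le CX$. The bound on $Z$ follows from the choice $\phi=1$, Lemma \ref{power} and \eqref{cut}.
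\end{proof}

\section{A Morawetz estimate in three dimensions}
Throughout this section $N=3$, $\ga\ge\alpha$ and $2<p\le3$. No relation between $\ga$ and $6\alpha-3$ is assumed.

\begin{proposition}\label{mor}
We have $S\le C_0+C(X+Z)$.
\end{proposition}

Combine this with Lemma \ref{two} and \eqref{sub}. For $p$ near $2$ we get $X+S\le C_0+C(p-2)(X+S)$, and hence the following.

\begin{corollary}\label{cor}
There is $p_0=p_0(\alpha,\Gamma)\in(2,3)$ such that $X+S\le C_0$ for $p=p_0$.
\end{corollary}

To prove the proposition, we decompose $S$ according to the size of $\La$, the radius and the time. Extend $(\rho,u)$ and all viscous terms by zero outside $\Omega\times[0,T]$. On $\{\La\ge L\}\subset\R^3\times\R$ define the measures
\begin{gather*}
d\mathfrak l=\La^{-2}\Big(\mathfrak d+\frac{G_0}r\Big)dx\,dt+\rho\,dx\,(\delta_{t=0}+\delta_{t=T}),\qquad\mathfrak d=\mu\Big(u_r^2+\si_r^2+\frac{\La^2}{r^2}\Big),\\
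d\mathfrak f=d\mathfrak l+\frac P{\La r}\,dx\,dt .
\end{gather*}
For $K\ge L$ put
\[
\cL_K=(\La/K)^{3/2}\one_{\La\ge K}\,\mathfrak l,\qquad F_K=(\La/K)^{3/2}\one_{\La\ge K}\,\mathfrak f .
\]
Write $\|\cdot\|$ for total mass. Summing geometric series over $K=2^jL$, $j\ge0$, and using $H_1\le CX$, we find
\begin{equation}\label{sum}
\sum_KK^p\|\cL_K\|\le C(X+Z),\qquad\sum_KK^p\|F_K\|\le C(X+Z+S).
\end{equation}

Let $\psi=\psi_1(\xi/K)$, where $\psi_1$ is smooth, vanishes on $[-1,1]$, and has compactly supported derivative. The corresponding entropy is supported in $\{\La\ge K\}$, so it vanishes near $\p\Omega$. By \eqref{half},
\[
K|h_u|+K^2(|h_{uu}|+|h_{u\si}|)\le C(K/\La)^{1/2}.
\]
As for $\psi_0$ in Lemma \ref{two}, we have $|G|\le CP/K$. Thus \eqref{bal} extends to all $r>0$ and $t\in\R$ in the form
\begin{equation}\label{level}
\eta_t+r^{-2}\p_r\big(r^2(\Phi-\tau_1h_u)\big)=\frac{2G}r+\mathfrak e,\qquad|\mathfrak e|+\frac{|\tau_1h_u|}r\le C\cL_K,\quad\frac{|G|}r\le CF_K .
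\end{equation}
These are inequalities between measures, with $C$ depending on $\psi_1$. The measure $\mathfrak e$ includes the jumps at $t=0$ and $t=T$. No sign of the viscous terms will be used, so all arguments below remain valid under the reflection $(t,u)\mapsto(-t,-u)$.

Let $\mathcal T_K(R,t_0)=B_R\times[t_0-R/K,t_0+R/K]$. Fast incoming gas reaches the center in time $O(R/K)$ unless a source removes it. This gives the following bound.

\begin{lemma}\label{tent}
Let $K\ge L$ and $\varrho=\rho\,(\La/K)^{5/4}\one_{\La\ge4K}$. Then
\[
\sup_{|t-t_0|\le R/K}\int_{B_R}\varrho+\frac1R\iint_{\mathcal T_K(R,t_0)}\varrho\La\le CF_K(\mathcal T_K(9R,t_0)).
\]
\end{lemma}
\begin{proof}
Take $\psi=\chi(\xi/K)\one_{\xi<0}$. It is nonincreasing, so $g\le0$. Suppose $\eta>0$. If $u\le-\si$, then $|u|\ge(K+\La)/4$. Otherwise $|u|<\si$ and $\si\ge K/2$. In both cases
\[
\Phi+\tfrac14(K+\La)\eta\le CK^{-1}P\one_{\La\ge K}.
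\]
For $|t_1-t_0|\le R/K$, test \eqref{level} on $t\ge t_1$ with $\big(2-\frac rR-\frac{K(t-t_1)}{4R}\big)_+$. This yields
\[
\int_{B_R}\eta(t_1)+\frac1R\int_{t_1}^{t_1+2R/K}\!\!\int_{B_R}\La\eta\le CF_K(\mathcal T_K(9R,t_0)).
\]
The reflected argument treats $\chi(\xi/K)\one_{\xi>0}$. The two entropies add up to at least $c\rho$ where $\La\ge4K$. This proves the claim with $\rho\one_{\La\ge4K}$ in place of $\varrho$.

Now apply this estimate at level $2^jK$, on $2^j$ equal time subintervals. The enlarged cylinders lie in $\mathcal T_K(9R,t_0)$ and have bounded overlap. Since $F_{2^jK}\le2^{-3j/2}F_K$, we can multiply by $2^{5j/4}$ and sum over $j\ge0$.
\end{proof}

For fixed $K$, partition space-time into the boxes
\[
Q=\{R/2<r\le R\}\times(t_Q,t_Q+R/K],\qquad R\in2^{\mathbb Z},\quad t_Q\in(R/K)\mathbb Z .
\]
Write $nQ=\mathcal T_K(nR,t_Q)$ and $[Q]=K^{1/\theta}R^3$, and set
\[
A_Q=\frac1{[Q]}\iint_Q\frac P{Kr}\one_{16K\le\La<32K},\qquad f_Q=\frac{F_K(18Q)}{[Q]},\qquad\nu_Q=\frac{K^{(\alpha-1)/\theta}}{KR}.
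\]
To \emph{normalize} $Q$ means to measure $r$, $t-t_Q$, $(u,\si)$ and $\rho$ in the units $R$, $R/K$, $K$ and $K^{1/\theta}$. Then $K=R=[Q]=1$, and the measures above are divided by the original $[Q]$. The new viscosity is increasing and satisfies $\mu\ge\nu_Q\rho^\alpha$, with equality for $\rho\ge1$. Since $\ga\ge\alpha$, it follows that
\begin{equation}\label{triv}
A_Q\le C,\qquad[Q]A_Q\le C\nu_Q^{-1}\cL_K(Q).
\end{equation}

\begin{lemma}\label{cover}
Let $F$ be a finite positive measure, $n\ge1$ and $y>0$. The boxes with $F(nQ)>y[Q]$ satisfy $\sum[Q]\le Cn\|F\|/y$.
\end{lemma}
\begin{proof}
Their radii are bounded, and there are finitely many of each radius. In order of decreasing radius, select a maximal subfamily for which the cylinders $nQ^*$ are disjoint. For each box $Q$ of the family, $nQ$ meets some selected $nQ^*$ with $R^*\ge R$. For given $Q^*$ and $R$ there are at most $CnR^*/R$ such boxes. Summing over $R\le R^*$ gives a total of at most $Cn[Q^*]\le CnF(nQ^*)/y$.
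\end{proof}

The next lemma shows that the pressure is negligible where the fast gas is dilute.

\begin{lemma}\label{inter}
We have $A_Q\le Cf_Q\,(f_Q+\nu_Q^{1/2})^{1-1/\ga}$.
\end{lemma}
\begin{proof}
Normalize $Q$, and write $f=f_Q$, $\nu=\nu_Q$. Let $\psi_1\ge0$ be smooth, supported in $4\le|\xi|\le64$, and equal to $1$ for $8\le|\xi|\le32$. Let $\psi_2=\xi\psi_1$. Averaging over two independent variables $z,z'$, we have
\begin{equation}\label{det}
\eta_1\Phi_2-\eta_2\Phi_1=\tfrac\theta2\rho^2\si^2\big\langle(z-z')^2\psi_1(u+\si z)\psi_1(u+\si z')\big\rangle\ge c\rho^{\ga+1}\one_{16\le\La<32}.
\end{equation}
Take a cutoff $\zeta$ equal to $1$ on $Q$ and supported in $(\frac14,2)\times(-2,2)$. The integrals below are over this rectangle. Put $U_i=\zeta r^2\eta_i$ and $V_i=\zeta r^2(\Phi_i-\tau_1\p_uh_i)$. By \eqref{level} and Lemma \ref{tent}, both $\sup_t\|U_i\|_{L^1}$ and the total variation of $\p_tU_i+\p_rV_i$ are at most $Cf$. Differentiate $\iint_{r<r'}U_1(r)U_2(r')\,dr\,dr'$ in time and integrate. This gives
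\begin{equation}\label{bony}
\iint(U_1V_2-U_2V_1)\,dr\,dt\le Cf^2 .
\end{equation}
The viscous part of this integral is bounded by
\[
C\iint_{\La\ge4}\rho\mu|\na\bu|\La^{-1/2}\le Cf^{1/2}\Big(\iint_{\La\ge4}\mu\rho^2\Big)^{1/2}.
\]
Let $v=(\rho^{(1+\alpha)/2}-C_1)_+$, with $C_1\ge1$ so large that $v>0$ implies $\si\ge4$. Then $\mu\rho\le C\nu(1+v^2)$. From $\sup_rv\le C\int(v+|v_r|)\,dr$ and the Cauchy--Schwarz inequality,
\[
\nu\sup_rv^2\le C\int_{\La\ge4}\rho\La^{1/2}dr\int_{\La\ge4}\La^{-1/2}\mathfrak d\,dr .
\]
By Lemma \ref{tent}, the time integral of the right side is at most $Cf^2$. Hence $\iint_{\La\ge4}\mu\rho^2\le Cf(\nu+f^2)$. Now \eqref{det} and \eqref{bony} give
\[
\iint_Q\rho^{\ga+1}\one_{16\le\La<32}\le Cf(f+\nu^{1/2}).
\]
Interpolating with $\iint_Q\rho\one_{\La\ge4}\le Cf$ finishes the proof.
\end{proof}

It remains to show that a substantial amount of fast gas cannot be present unless $\mathfrak l$ has some mass nearby.

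\begin{lemma}\label{rigid}
For every $\delta_1\in(0,1)$ there is a dyadic number $\delta_2\in(0,\delta_1)$, depending only on $\delta_1,\alpha,\Gamma$, with the following property. If $\delta_2K\ge L$ and
\[
F_K(nQ)\le\delta_1^{-1}n^2[Q]\quad(n=1,2,4,\dots),\qquad\cL_{\delta_2K}(\delta_2^{-1}Q)\le\delta_2[Q],
\]
then $A_Q\le\delta_1^2$.
\end{lemma}
\begin{proof}
Otherwise there is a sequence of solutions and normalized boxes satisfying the hypotheses with $\delta_2\to0$, and with $A_Q>\delta_1^2$. We may assume that $\ga$ converges in $\Gamma$. The entropies then converge locally uniformly as functions of $(\si,u)$.

\smallskip
\noindent\emph{Step 1. The limit.} By Lemma \ref{tent}, locally on $\R^3\times\R$,
\begin{equation}\label{ui}
\rho\La^{5/4}\text{ is bounded in }L^\infty_tL^1_x,\qquad\rho\La^{9/4}\text{ is bounded in }L^1_{t,x}.
\end{equation}
Pass to a Young measure for $(\si,u)$, and denote integration against it by a bar. Its mass may be less than one. By \eqref{ui}, it nevertheless represents the weak limit of every continuous function bounded by $C\rho(1+\La^2)$.

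For each fixed $\iota>0$ we have $\cL_\iota\to0$ locally. Hence $\overline{G_0}=0$, so the Young measure is carried by $\{|u|\ge\si\}$. The limit satisfies $\bar\rho_t+\div\overline{\rho\bu}=0$, because the jumps of $\rho$ at the initial and final times tend to zero locally. For $\psi\in C_c^\infty(\R\setminus\{0\})$, \eqref{level} gives
\begin{equation}\label{lim}
\bar\eta_t+r^{-2}(r^2\bar\Phi)_r=2\bar G/r\qquad(r>0,\ t\in\R).
\end{equation}
Let $\xi_\pm=\max\{\pm\xi,0\}$, and put
\[
m_\pm=\overline{\rho u_\pm},\qquad P_\pm=\overline{P\one_{\pm u>0}},\qquad\Pi_\pm=\overline{\rho u_\pm^2}+P_\pm .
\]
Take $\psi_\pm=\xi_\pm\chi(\xi/\iota)(1-\chi(\iota\xi))$. By dominated convergence,
\begin{equation}\label{mlim}
(\bar\eta_\pm,\bar\Phi_\pm,\bar G_\pm)\to(m_\pm,\pm\Pi_\pm,\pm P_\pm)\qquad\text{as }\iota\to0 .
\end{equation}

\smallskip
\noindent\emph{Step 2. A commutation relation.} Fix $\iota$ and let $E_\pm=\{\si\mp u<\iota\}$. On $E_-$, only those $z$ with $\si(1-z)\le\iota+2/\iota$ contribute to $h_-$. So $h_-\le C_\iota(1+\si)^{-(1+\theta)/(2\theta)}$ there. Moreover $|u|\le\si+2/\iota$ on the support of $h_-$. The same holds for the other sign, and therefore
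\[
|(\eta_\pm,\Phi_\pm)|^2\one_{E_\pm}\le C_\iota\,\rho(1+\si).
\]
Thus the fields $r^2(\eta_\pm,\Phi_\pm)\one_{E_\pm}$ are bounded in $L^2_{\rm loc}$.

The discarded parts are supported in $\{\si-|u|\ge\iota\}$, so they tend to zero in $L^1_{\rm loc}$. By \eqref{level}, the $(t,r)$-divergence of each field is a bounded measure plus the divergence of a field tending to zero in $L^1_{\rm loc}$. It is therefore locally precompact in the dual of $W^{1,\infty}_0$. The determinant of the two fields vanishes identically, since $\eta_+=\Phi_+=0$ on $E_-$. Lemma \ref{dc} gives
\begin{equation}\label{tartar}
\bar\eta_\pm,\bar\Phi_\pm\in L^2_{\rm loc},\qquad\bar\eta_+\bar\Phi_-=\bar\eta_-\bar\Phi_+ .
\end{equation}

\smallskip
\noindent\emph{Step 3. Inflow and outflow do not coexist.} Let $\omega(r)=\chi(r/r_1)$ with $r_1>0$, and put $W=\int_0^r\omega\bar\eta_+y^2dy$. By \eqref{lim},
\[
W_r=\omega r^2\bar\eta_+,\qquad W_t=-\omega r^2\bar\Phi_++Y,\qquad Y=\int_0^r\big(\omega'\bar\Phi_++2\omega\bar G_+/y\big)y^2dy .
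\]
Locally, $W$ is bounded, $Y\in L^1_tC_r$ and $\bar\eta_-\in L^\infty_tL^1_r$. With the $L^2$ bounds in \eqref{tartar}, this justifies the product rule by mollification of $W$. The determinant term cancels, and we obtain
\[
(W\bar\eta_-)_t+(W\bar\Phi_-)_r=Y\bar\eta_-+\tfrac2rW(\bar G_--\bar\Phi_-).
\]
Let $\iota\to0$. By \eqref{mlim} the right side becomes nonnegative. So from now on $W=\int_0^r\omega m_+y^2dy$, and $(Wm_-)_t-(W\Pi_-)_r\ge0$.

Fix $R>0$ and put $\mathcal I(t)=\int_0^R(R-r)Wm_-\,dr$. This function is locally bounded, and $\mathcal I'\ge\int_0^RW\Pi_-\,dr$. Let $e=\theta/(1+\theta)<1$. On $\{|u|\ge\si\}$ we have $(\rho|u|)^{1+e}\le C\rho u^2$, so $\Pi_-\ge c\,m_-^{1+e}$ by Jensen's inequality. H\"older's inequality then yields
\[
\mathcal I'\ge c_R\,\mathcal I^{1+e}\,(1+W(R,t))^{-e}.
\]
Apply Lemma \ref{tent} on consecutive time intervals of length $2R$. By the hypothesis on $F_K$, we get $\int_{-n}^nW(R,t)\,dt\le C_{R,\delta_1}n^2$ for large $n$. By Jensen's inequality, $\int_{t_1}^\infty(1+W(R,t))^{-e}dt=\infty$ for every $t_1$. If $\mathcal I$ were positive at some time, it would therefore blow up in finite time. Hence $\mathcal I\equiv0$.

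Since $r_1$ and $R$ are arbitrary, $m_+(r,t)m_-(r',t)=0$ for almost all $t$ and $r<r'$. Time reflection gives the same for $r>r'$. So for almost every $t$, one of $m_+(\cdot,t)$ and $m_-(\cdot,t)$ vanishes identically.

\smallskip
\noindent\emph{Step 4. Conclusion.} Let
\[
I(t)=\int_{\R^3}(2-r)_+^2\,\bar\rho\,dx,\qquad J_\pm(t)=\int_{\R^3}(2-r)_+\,m_\pm\,dx .
\]
The functions $J_\pm$ are continuous. Away from the center this follows from \eqref{lim} and \eqref{mlim}. The contribution of a small ball is small locally uniformly in $t$, because \eqref{ui} bounds $\rho\La$ in $L^\infty_tL^{1+c}_x$. Thus $I\in C^1(\R)$, with $I'=2(J_--J_+)$ and $J_+J_-=0$. Since $|u|\ge\si$ on the support of the Young measure,
\[
|I'|=2(J_++J_-)\ge c\int_{\R^3}(2-r)_+\,\bar\rho^{1+\theta}dx\ge cI^{1+\theta}.
\]
Suppose $I(t_1)>0$. In the time direction in which $I$ increases, $I'$ keeps its sign and $I$ blows up in finite time. So $I\equiv0$. But then $A_Q\le C\iint_Q\rho\to0$, a contradiction.
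\end{proof}

\begin{proof}[Proof of Proposition \ref{mor}]
Take $\delta_1,\delta_2$ as in Lemma \ref{rigid}. Let $K\ge L/\delta_2$ and $e=1-1/\ga$. We bound $\sum[Q]A_Q$ over five families, which together contain all the boxes.

(i) $\nu_Q>\delta_1$. By \eqref{triv} the sum is at most $C\delta_1^{-1}\|\cL_K\|$.

(ii) $\nu_Q\le\delta_1$ and $f_Q\le\delta_1$. Lemma \ref{cover}, applied to dyadic ranges of $f_Q$, gives $\sum[Q]f_Q^{1+e}\le C\delta_1^e\|F_K\|$. For each fixed $R$, bounded overlap gives $\sum[Q]f_Q\le C\|F_K\|$, and $\nu_Q$ is proportional to $1/R$. By Lemma \ref{inter} the sum is at most $C\delta_1^{e/2}\|F_K\|$.

(iii) $F_K(nQ)>\delta_1^{-1}n^2[Q]$ for some dyadic $n\ge1$. By \eqref{triv} and Lemma \ref{cover}, the sum is at most $C\delta_1\|F_K\|\sum_nn^{-1}\le C\delta_1\|F_K\|$.

(iv) $\cL_{\delta_2K}(\delta_2^{-1}Q)>\delta_2[Q]$. In the same way, the sum is at most $C\delta_2^{-2}\|\cL_{\delta_2K}\|$.

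(v) The remaining boxes. They have $f_Q>\delta_1$, and $A_Q\le\delta_1^2$ by Lemma \ref{rigid}. By Lemma \ref{cover} the sum is at most $C\delta_1\|F_K\|$.

Multiply by $K^p$ and sum over $K=2^jL/\delta_2$, $j\ge0$. The range $\La<16L/\delta_2$ contributes at most $C_0$ to $S$. By \eqref{sum},
\[
S\le C_0+C\delta_1^{e/2}(X+Z+S)+C\delta_2^{-5}(X+Z).
\]
It remains to choose $\delta_1$ small, depending only on $\alpha$ and $\Gamma$.
\end{proof}

\section{Time-uniform upper bound for the density}
We can now define the number in Theorem \ref{th1}:
\[
\delta(\alpha)=\min\Big\{1,\frac{(6\alpha-4)(p_0-2)}{3-p_0}\Big\},\qquad p_0=p_0\big(\alpha,[6\alpha-3,6\alpha-2]\big).
\]
From here on \eqref{range} is assumed, and $M$ denotes the supremum of $\rho$ on $\Omega\times[0,T]$. We may suppose $M\ge1$ whenever we bound $M$; otherwise replace it by $1$.

\begin{lemma}\label{up1}
Let $N=3$ and $\ga\ge\alpha$. Then, for some $q>N$,
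\begin{equation}\label{goal}
M+\sup_t\int\rho|w|^q\le C_0 .
\end{equation}
\end{lemma}
\begin{proof}
Apply Corollary \ref{cor} with $\Gamma=[6\alpha-3,6\alpha-2]$ if $\ga\ge6\alpha-3$, and with $\Gamma=\{\ga\}$ otherwise. In both cases we obtain $p\in(2,3)$ such that
\[
X+S\le C_0,\qquad\theta<b_1:=\frac{3\alpha-2}{3-p}.
\]
By \eqref{grad}, $\na\rho^{\kappa_p}$ is bounded in $L^p$. Integrating from $r$ to $R_0$ gives
\begin{equation}\label{decay}
r\rho^b\le C_0\quad(r\le R_0),\qquad b=\frac{p\kappa_p}{3-p}=b_1+1-\alpha>0 .
\end{equation}
Since $\ga-\alpha-b=2\theta-b_1<b_1$, we can fix $e$ with $\max\{0,\ga-\alpha-b\}<e<b_1$.

Define $w_1,w_2\ge0$ along particle paths by
\[
D_tw_1=0,\quad w_1|_{t=0}=|w|_{t=0}|,\qquad D_tw_2=k\big((|u|-4L)_+-w_2\big),\quad w_2|_{t=0}=0 .
\]
By \eqref{weq}, $|w|\le w_1+4L+w_2$. Convexity gives
\[
\sup_t\int\rho w_2^{p+1}\le\iint k\rho|u|^{p+1}\one_{|u|\ge4L}.
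\]
The region $r\ge R_0$ contributes at most $C_0$, by \eqref{low}. Taking $\phi=\min\{r/R,1\}$ in \eqref{flux} gives $\int_0^T\!\int_{B_R}\rho|u|^{p+1}\one_{|u|\ge4L}\le C_0R$. Summing over $R=2^{-j}R_0$ and using \eqref{decay}, we obtain
\begin{equation}\label{w2}
\sup_t\int\rho w_2^{p+1}\le C_0+C_0\sum_RR\,\min\{M,R^{-1/b}\}^{\ga-\alpha}\le C_0M^e .
\end{equation}

Let $q=\min\{s,p+1\}>3$, so that $\int\rho w_1^q\le C_0$ and $\kappa_q>0$. Suppose $M$ is large. We apply Lemma \ref{dg} with $\rho_1=d=M/2$, $\nu=cM^{\alpha-1}$ and $V=C_0M^{-3b}$; the last choice is allowed by \eqref{decay}. Estimating $w_1$, $4L$ and $w_2$ in turn by H\"older's inequality, we find
\[
\nu^{-1}V^{\frac13-\frac1q}\|w\|_{L^q(\mathcal B)}\le C_0\Big(M^{-\kappa_q}+M^{-b_1}+M^{\frac{e-b_1}{p+1}}\Big).
\]
For the last term we used $1+b(p-2)+(p+1)(\alpha-1)=b_1$. All three exponents are negative. If $M$ exceeded a suitable $C_0$, the lemma would give $\rho\le7M/8$ on $\Omega\times[0,T]$, which is absurd. Thus $M\le C_0$. The bound on $w$ follows from \eqref{w2} and \eqref{energy}.
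\end{proof}

\begin{lemma}\label{up2}
If $\PN(\alpha)>N$, then $M+X\le C_0$ for some $p>N$.
\end{lemma}
\begin{proof}
Take $p>N$ close to $N$ and admissible in Lemma \ref{two}. Use \eqref{flux} with $\phi=\min\{r/R_0,1\}^{1/2}$. For $N=2$, Lemma \ref{basic} gives $H_\phi\le C_0$, and for $N=3$ we have \eqref{sub}. Hence
\[
\int_0^T\!\int_{B_{R_0}}r^{-1/2}\rho|u|^{p+1}\one_{|u|\ge4L}\le C_0(1+X+S).
\]
The region $r\ge R_0$ contributes at most $C_0$ to $S$. On $B_{R_0}$, Young's inequality and $p\le4$ give, for any $\delta_1>0$,
\[
\frac{P\La^{p-1}}r\le\delta_1r^{-1/2}\rho|u|^{p+1}\one_{|u|\ge4L}+C_0(\delta_1)\,\rho(1+\si)^{p+1}r^{-7/4}.
\]
The last term is at most $C_0(\delta_1)r^{-15/8}$ in three situations: when $N=2$, by Lemma \ref{basic}; when $N=3$ and $\ga\ge\alpha$, by Lemma \ref{up1}; and wherever $\rho\le1$. In the remaining situation $N=3$, $\ga<\alpha$ and $\rho\ge1$. There $P\le\mu$, and we use instead
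\[
P\La^{p-1}/r\le\delta_1\mu\La^p/r^2+C_0(\delta_1)/r .
\]
Integrate over $\{\La\ge L\}$ and use \eqref{low}. This gives $S\le C_0\delta_1(X+S)+C_0(\delta_1)$.

Choose $\delta_1$ small. Then Lemma \ref{two} and \eqref{energy} give $X\le C_0M^{(p-2)\theta}$. By \eqref{grad} and Morrey's inequality,
\[
M^{1+p(\alpha-1)}\le C_0(1+X)\le C_0M^{(p-2)\theta}.
\]
The exponent on the left is the larger one if $\ga<\alpha$, and also if $N=2$ and $p$ is close to $2$. In the other case $M$ is already bounded by Lemma \ref{up1}.
\end{proof}

If $N=3$ and $\ga<\alpha$, then \eqref{range} forces $1<\alpha<7+2\sqrt{10}$, so $\mathcal P_3(\alpha)>3$. The two lemmas therefore prove \eqref{goal} throughout \eqref{range}.

\section{Positive lower bound for the density and global smooth solutions}
In this section $C_T$ may depend on $\ep$, and it stays bounded when $T$ does. Since $\rho\le C_0$ and $\ga>1\ge\beta$, we have
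\begin{equation}\label{easy}
k\le C_T,\qquad P^2/\mu\le C_T\rho .
\end{equation}

\begin{lemma}\label{lower}
We have $\rho\ge C_T^{-1}$ on $\Omega\times[0,T]$.
\end{lemma}
\begin{proof}
\emph{Case 1: $\beta<1$.} Choose $p$ with $\max\{2,\beta/(1-\beta)\}<p<\PN(\beta)=\PN(\alpha)$. Enlarge $L$ so that $\si\le L/4$ everywhere; then $H_\phi=0$. Test \eqref{mom} with $\psi'(u)$, where $\psi=\chi(\xi)|\xi|^p$. By the positivity of \eqref{form},
\[
\frac d{dt}\int\rho\psi(u)+c\int\mu|u|^{p-2}|\na\bu|^2\le CD+C\int_{|u|\ge1}\frac{P^2}\mu|u|^{p-2}.
\]
Gr\"onwall's inequality, \eqref{easy} and \eqref{weq} now bound $\sup_t\int\rho(|u|^p+|w|^p)$ and $\iint\mu|u|^{p-2}|\na\bu|^2$. We also have
\[
a\mu\si_r^2=k\rho(w-u)^2,\qquad P|u|^{p-1}/r\le\mu|u|^p/r^2+P^2\mu^{-1}|u|^{p-2}.
\]
Hence $X+S\le C_T$. Use \eqref{flux} on $B_{R_0}$, and $u^2\le C_0D$ outside it. This gives $\iint\rho|u|^q\le C_T$ for $q=p+1$, and then $\sup_t\int\rho|w|^q\le C_T$ by \eqref{weq}.

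Let $\underline\rho=\inf\rho$, and suppose that it is small. Apply Lemma \ref{dg} with $\rho_1=2\underline\rho$, $d=-\underline\rho$ and $\nu=C_T^{-1}\underline\rho^{\,\beta-1}$. By the proof of Lemma \ref{basic}, $V$ and $A$ can be chosen independently of $\underline\rho$. Since $q>1/(1-\beta)$, the quantity
\[
\nu^{-1}\|w\|_{L^q(\mathcal B)}\le C_T\,\underline\rho^{\,1-\beta-1/q}
\]
is small. The lemma would then give $\rho\ge5\underline\rho/4$, which is impossible.

\emph{Case 2: $\alpha=\beta=1$.} Here $\mu=\rho$ and $\lambda=0$. Let $v=(|u|-1)_+$ and $q\ge4$, and test \eqref{mom} with $v^{q-1}\operatorname{sgn}u$. By \eqref{easy} and $\int\rho\one_{v>0}\le C_0$,
\[
\frac1q\frac d{dt}\int\rho v^q\le C_Tq\int\rho v^{q-2}\le C_Tq\Big(\int\rho v^q\Big)^{1-2/q},
\]
with $C_T$ independent of $q$. So $\|\rho^{1/q}v\|_{L^q}\le C_T\sqrt q$. By \eqref{weq}, the same holds for $(|w|-1)_+$. Since $\p_r\rho^{1/q}=q^{-1}\rho^{1/q}(w-u)$, Morrey's inequality bounds the oscillation of $\rho^{1/q}$ on $B_{R_0}$ by $C_Tq^{-1/2}$. Its maximum there is at least $c_0^{1/q}$. For $q$ large we obtain $\rho^{1/q}\ge1/2$.
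\end{proof}

\begin{lemma}\label{global}
We have $T^*=\infty$.
\end{lemma}
\begin{proof}
Suppose $T^*<\infty$. By \eqref{goal} and Lemma \ref{lower}, the equation $\rho_t-\div(\mu'\na\rho)=-\div(\rho\mathbf w)$ is uniformly parabolic, and $\rho\mathbf w\in L^\infty_tL^q_x$ with $N<q\le4$. By the De Giorgi--Nash theorem \cite[Chapter III, \S10]{LSU}, $\rho$ is uniformly continuous near the center up to time $T^*$.

Testing \eqref{mom} with $|u|^{q-2}u$ gives
\begin{multline*}
\frac1q\frac d{dt}\int\rho|u|^q+\int a\mu|u|^{q-2}\Big((q-1)u_r^2+(N-1)\frac{u^2}{r^2}\Big)\\
=-(N-1)\int\lambda\,r^{1-N}(r^{N-2}|u|^q)_r+\int(P-\rho_*^\ga)\div(|\bu|^{q-2}\bu).
\end{multline*}
The first integral on the right is unchanged if we subtract $\lambda(\rho(0,t))$ from $\lambda$. Its part near the center is then absorbed on the left. After Young's inequality, the rest of the right side leaves at most $C_T(1+\int|u|^q)$. So $\bu$ is bounded in $L^2\cap L^q$, and so is $\na\rho$, because $\mu'\rho_r=\rho(w-u)$. This contradicts Lemma \ref{local}.
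\end{proof}

\section{Proofs of Theorems \ref{th1}--\ref{th3}}
\begin{proof}[Proof of Theorem \ref{th1}]
By Lemma \ref{global}, the approximate solutions $(\rho_\ep,\bu_\ep)$ are global. Uniformly in $\ep$ and $t$, they satisfy \eqref{energy}, \eqref{goal} and $\int\rho_\ep|\bu_\ep|^p\le C_0$ for some $p>2$. We pass to the limit along the lines of \cite{MV,LL}.

The sequence $\na\rho_\ep^\alpha$ is bounded in $L^\infty_tL^2_x$, and $\p_t\rho_\ep^\alpha$ is locally bounded in $L^2_tL^1_x$. By the Aubin--Lions lemma, a subsequence satisfies $\rho_\ep\to\rho$ in $C([0,T];L^2_{\rm loc}(\overline\Omega))$ for every $T$. By radial symmetry, the convergence is locally uniform away from the center. If $\PN(\alpha)>N$, Lemma \ref{up2} bounds $\na\rho_\ep^\alpha$ in $L^\infty_tL^p_x$ with $p>N$, so the convergence is uniform near the center too.

Let $f\in C_c^\infty(0,\infty)$. By \eqref{energy} and the equations, $f(\rho_\ep)\bu_\ep$ is locally bounded in $L^2_tW^{1,1}_x$. Its time derivative is locally bounded in $L^1_t(W_0^{1,\infty})^*$. Hence a subsequence of $\bu_\ep$ converges almost everywhere on $\{\rho>0\}$ to some $\bu$. Put $\bu=0$ on $\{\rho=0\}$.

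Where $|\bu_\ep|\le n$ and $\rho=0$, we have $\rho_\ep|\bu_\ep|^2\le n^2\rho_\ep\to0$. Also $\int\rho_\ep|\bu_\ep|^2\one_{|\bu_\ep|>n}\le C_0n^{2-p}$. It follows that $\sqrt{\rho_\ep}\,\bu_\ep\to\sqrt\rho\,\bu$ strongly in $L^2_{\rm loc}(\overline\Omega\times[0,\infty))$.

Together with the weak convergence of $\na\rho_\ep^{\alpha-1/2}$, this lets us pass to the limit in every term of Definition \ref{def}. The modification of the stress is supported in $\{\rho_\ep\le\ep\}$ and is bounded by $C\ep^{\alpha/2}\sqrt\mu\,|\na\bu_\ep|$, so it tends to zero in $L^2$. The stated bounds follow by lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We first obtain convergence in measure, as in \cite[Section 7]{LL}. Let $n=\alpha+\ga+1$ and $f_\ep=\rho_\ep^n-\rho_{*,\ep}^n$, where $\rho_{*,\ep}\to\rho_*$ is the equilibrium density of the approximate data. Put $y_\ep(t)=\int f_\ep^4$. Then
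\[
y_\ep\le C_0\|\na f_\ep\|_{L^2}^2\le C_0D .
\]
In $\R^N$ this is the Gagliardo--Nirenberg inequality. In the ball it follows from Poincar\'e's inequality and conservation of mass. The continuity equation and \eqref{energy} give $|y_\ep'|\le C_0$. So a subsequence of $y_\ep$ converges locally uniformly to an integrable Lipschitz function on $[0,\infty)$, which must tend to zero at infinity.

Fix $0<d<\rho_*/4$ and $V>0$. By the above there is $t_0$ such that, for each $T$ and all small $\ep$,
\[
|\{|\rho_\ep(t)-\rho_*|>d\}|\le V\qquad(t_0\le t\le T).
\]
Apply Lemma \ref{dg} to $z=(\pm(\rho_\ep-\rho_*)-d)/d$. On both bands $\rho_*/2\le\rho_\ep\le2\rho_*$. By \eqref{goal}, the quantities $A$, $\nu^{-1}$ and $\|w_\ep\|_{L^q(\mathcal B)}$ are bounded independently of $\ep$, $V$ and $T$. For $V$ small we conclude that $|\rho_\ep-\rho_*|\le2d$ on $[t_0+1,T]$. Let $\ep\to0$ and then $T\to\infty$. Since $d$ is arbitrary, the theorem follows.
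\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
The data satisfy \eqref{data} for $s>3$ close to $3$. Since $\alpha\le1$, Sections 3--6 apply to the original problem itself. Lemmas \ref{local} and \ref{global} give the unique global solution, and \eqref{goal} gives the uniform upper bound. The proof of Theorem \ref{th2} shows that $\|\rho(t)-\rho_*\|_{L^\infty}\to0$. With Lemma \ref{lower} on the remaining bounded time interval, this gives the uniform lower bound.
\end{proof}

\end{document}
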